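\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{A Bishop-Phelps theorem for operators from $L_1$ into $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by a condition on their cozero sets, the compact Hausdorff spaces $K$ for which the norm attaining operators from $L_1[0,1]$ into $C(K)$ are dense. The answer is the same for real and complex scalars. We prove that this density is equivalent to the Bishop-Phelps-Bollob\'as property of the pair, and also to the validity of the Riesz-Kantorovich formula. It holds for $F$-spaces and fails for all infinite compact groups. For metrizable $K$, it holds exactly when the isolated points are dense.
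\end{abstract}

\maketitle

\section*{Introduction}

Bishop and Phelps \cite{BP} proved that norm attaining functionals are dense in every dual Banach space. The corresponding problem for operators was first studied by Lindenstrauss \cite{Lind}, who found counterexamples and also obtained density when the domain is reflexive or $\ell_1$. Johnson and Wolfe \cite{JW79} drew attention to the case where both spaces are classical, that is, of the form $L_p(\mu)$ or $C(K)$. For real scalars, density is known for operators from $L_1$ into $L_p$, $1\le p<\infty$ \cite{Iw79,Uhl}, from $C(K)$ into the same spaces \cite{Sch}, and between two spaces of continuous functions \cite{JW79}. The complex version of the last result has been obtained recently \cite{GMR}.

This leaves the pair $(L_1,C(K))$, where the answer depends on $K$. Schachermayer \cite{Sch} showed that density fails for $K=[0,1]$, and Johnson and Wolfe \cite{JW82} constructed another metrizable counterexample. In the positive direction, density holds if the isolated points of $K$ are dense \cite{Lind}, and if $C(K)=L_\infty(\nu)$ for a localizable measure $\nu$ \cite{FP,PS}. Quantitative versions of the latter result were given in \cite{ACGM,CKLM}, and all extremally disconnected spaces are covered in \cite{ADLM}. For arbitrary $K$, some special classes of operators are treated in \cite{Iw82,CKLM}. The question of when $(L_1(\mu),C(K))$ has the Bishop-Phelps-Bollob\'as property is raised by Choi, Kim, Lee and Mart\'{\i}n in the introduction of \cite{CKLM}. As far as we know, no necessary and sufficient condition on $K$ was available, either for this property or for mere density, even when $\mu$ is the Lebesgue measure.

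In this paper we solve both problems for every compact Hausdorff space $K$ and every separable $L_1(\mu)$ with $\mu$ not purely atomic. To each dyadic tree of cozero subsets of $K$ we attach two functions, its density and its capacity, and we call $K$ \emph{tame} if they always agree on a dense set. Theorem~\ref{main} states that the norm attaining operators are dense if and only if $K$ is tame. The main point in the proof of necessity is that any gap between the two functions can be amplified by independent repetitions, and then turned into an operator by a martingale construction.

In Section~\ref{examples} we decide tameness for several classes of spaces. We obtain new positive results for all $F$-spaces, hence for the ranges $\ell_\infty/c_0$ and $C_b(\R)/C_0(\R)$. We obtain negative results for infinite compact groups, nontrivial compact convex sets and infinite products, and explicit answers for metrizable and for linearly ordered spaces. These results depend on how many disjoint cozero sets can accumulate at the same points. However, Proposition~\ref{two} shows that this number alone does not decide the problem.

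The same class of spaces arises from a question about order. Whether the modulus of an operator between Banach lattices, when it exists, must be given by the Riesz-Kantorovich formula was an old problem, answered in the negative by Elliott \cite{Ell}. We show in Theorem~\ref{RK} that, for operators from $L_1$ into $C(K)$, the formula is valid exactly when the Bishop-Phelps theorem is.

Finally, in Theorem~\ref{BPB} we prove that density for this pair always implies the Bishop-Phelps-Bollob\'as property, with a modulus independent of $K$.

\section{Bishop-Phelps theorem for tame compact spaces}\label{sectionmain}

In what follows $K$ is a nonempty compact Hausdorff space and $\mu$ is a probability measure. Scalars are real or complex. A \emph{cozero set} is a set of the form $\{f>0\}$ with $f$ real and continuous. We call \emph{kernel} any weak-star continuous map $\tau\colon K\to L_\infty(\mu)$. The formula
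$$Tf(t)=\int \tau(t)f\,d\mu$$
identifies kernels with operators $T\colon L_1(\mu)\to C(K)$, and $\|T\|$ is equal to $\|\tau\|:=\sup_t\|\tau(t)\|_\infty$ \cite[VI.7.1]{DS}.

A bounded map $w$ from $K$ into the real space $L_\infty(\mu)$ is said to be \emph{usc} if $t\mapsto\int w(t)f\,d\mu$ is upper semicontinuous for each $f\ge0$ in $L_1(\mu)$. Real kernels are usc. The class of usc maps is stable under sums, positive multiples and conditional expectations. It is also stable under finite minima, because
$$\int (v(t)\wedge w(t))f\,d\mu=\inf_A\Big(\int_A v(t)f\,d\mu+\int_{A^c}w(t)f\,d\mu\Big).$$
By monotone convergence, the infimum of a sequence of nonnegative usc maps is usc.

Let $\Omega=\{0,1\}^{\N}$, with its usual product probability $\lambda$. The letter $\alpha$ stands for a finite sequence of zeros and ones. We write $|\alpha|$ for its length, $\alpha|n$ for its initial segment of length $n$, and $[\alpha]$ for the set of points of $\Omega$ extending $\alpha$. If $w$ is a map with values in $L_1(\lambda)$, then $w_\alpha(t)$ denotes the average of $w(t)$ over $[\alpha]$. For a bounded map into $L_\infty(\lambda)$, being a kernel or being usc can be checked on the functions $w_\alpha$.

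\begin{definition}
A \textbf{tree} on $K$ is a family $\U=(U_\alpha)_\alpha$ of cozero sets such that $U_\alpha\subset U_{\alpha0}\cap U_{\alpha1}$ for all $\alpha$. A \textbf{majorant} of $\U$ is a family of upper semicontinuous functions $v_\alpha\colon K\to[0,1]$ such that
$$v_\alpha=1\ \text{ on } U_\alpha\qquad\text{and}\qquad v_\alpha\ge\tfrac12(v_{\alpha0}+v_{\alpha1}).$$
The \textbf{density} and the \textbf{capacity} of $\U$ at $t\in K$ are
\begin{align*}
\delta_\U(t)&=\lim_n 2^{-n}\,\#\{\alpha:\ |\alpha|=n,\ t\in U_\alpha\},\\
c_\U(t)&=\inf\{v_\emptyset(t):\ (v_\alpha)_\alpha \text{ is a majorant of }\U\}.
\end{align*}
We say that $K$ is \textbf{tame} if, for every tree $\U$, the equality $\delta_\U=c_\U$ holds on a dense subset of $K$.
\end{definition}

Put $\U(t)=\bigcup\{[\alpha]: t\in U_\alpha\}$, so that $\delta_\U(t)=\lambda(\U(t))$. The pointwise infimum $(v_\alpha)_\alpha$ of all the majorants is a majorant. So is the family $(\frac12(v_{\alpha0}+v_{\alpha1}))_\alpha$, and therefore $v_\alpha=\frac12(v_{\alpha0}+v_{\alpha1})$. By the martingale convergence theorem, the $v_\alpha$ are the averages of a usc map $v_\U\colon K\to L_\infty(\lambda)$ with
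$$\one_{\U(t)}\le v_\U(t)\le1\qquad\text{and}\qquad\int v_\U(t)\,d\lambda=c_\U(t).$$
Conversely, if $w$ is usc and $\one_{\U(t)}\le w(t)\le 1$ for all $t$, then its averages form a majorant, so $c_\U(t)\le\int w(t)\,d\lambda$. Observe that $\delta_\U\le c_\U$, that $\delta_\U$ is lower semicontinuous and that $c_\U$ is upper semicontinuous. Hence $\{\delta_\U=c_\U\}$ is a $G_\delta$ set.

We can now state the characterization.

\begin{theorem}\label{main}
Suppose that $L_1(\mu)$ is separable and that $\mu$ is not purely atomic. Then the norm attaining operators are dense in $\mathcal L(L_1(\mu);C(K))$ if and only if $K$ is tame.
\end{theorem}

We need five lemmas, of which the first three give sufficiency. For the range $L_\infty$ one can truncate the kernel, as in \cite{FP}. In general truncation destroys weak-star continuity, and we replace it with the following insertion result.

\begin{lemma}\label{insertion}
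Let $v\colon K\to L_\infty(\lambda)$ be usc with $0\le v\le1$, and let $s\in K$. There is a kernel $h$ such that $v\le h\le 1$ and $h(s)=v(s)$.
\end{lemma}

\begin{proof}
We use the Kat\v etov-Tong theorem \cite[1.7.15]{Eng}: on a normal space, if an upper semicontinuous function lies below a lower semicontinuous one, there is a continuous function between them. Let $h_\emptyset$ be a continuous function between $v_\emptyset$ and the function equal to $v_\emptyset(s)$ at $s$ and to $1$ elsewhere. Suppose that $h_\alpha$ is continuous, $v_\alpha\le h_\alpha\le1$ and $h_\alpha(s)=v_\alpha(s)$. Since $v_{\alpha0}+v_{\alpha1}\le 2h_\alpha\le2$, there is a continuous function $h_{\alpha0}$ with
$$\max\{v_{\alpha0},\,2h_\alpha-1\}\le h_{\alpha0}\le\min\{1,\,2h_\alpha-v_{\alpha1}\}.$$
Set $h_{\alpha1}=2h_\alpha-h_{\alpha0}$. Then $v_{\alpha i}\le h_{\alpha i}\le1$ for $i=0,1$, and comparing the sums at $s$ gives $h_{\alpha i}(s)=v_{\alpha i}(s)$. The bounded martingale $(h_\alpha)_\alpha$ defines the required kernel.
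\end{proof}

\begin{lemma}\label{goodpoints}
Let $K$ be tame, let $L_1(\mu)$ be separable and let $\tau$ be a kernel with $\|\tau\|\le1$. There is a dense set of points $s\in K$ with the following property: for each $\gamma>0$ there is a kernel $h$ such that
\begin{equation}\label{h}
h(s)=0\quad\text{and}\quad 1\wedge\frac{|\tau(t)-\tau(s)|}{\gamma}\le h(t)\le1\quad\text{for all }t\in K.
\end{equation}
\end{lemma}

\begin{proof}
By separability, we may assume that $\mu$ is the restriction of $\lambda$ to a sub-$\sigma$-algebra. The conditional expectation onto this $\sigma$-algebra preserves \eqref{h}, so it is enough to consider $\mu=\lambda$.

Let $\tau^n(t)$ be the conditional expectation of $\tau(t)$ given the first $n$ coordinates. For $n,j\in\N$, let $\U_{n,j}$ be the tree formed by the sets
$$U_\alpha=\{t:\ |\tau_{\alpha|m}(t)-\tau_{\alpha|n}(t)|>1/j\ \text{ for some $m$ with } n<m\le|\alpha|\}.$$
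Since $\tau^m(t)\to\tau(t)$ almost everywhere, for all $t$ and $j$ we have
$$|\tau(t)-\tau^n(t)|\le \frac1j+2v_{\U_{n,j}}(t)\qquad\text{and}\qquad\lim_n\delta_{\U_{n,j}}(t)=0.$$
By Baire's theorem, there is a dense set of points $s$ at which density and capacity agree for all these trees. Fix such an $s$ and define
$$w_{n,j}(t)=\frac1j+2v_{\U_{n,j}}(t)+\|\tau^n(t)-\tau^n(s)\|_\infty+|\tau^n(s)-\tau(s)|.$$
As $\tau^n$ is norm continuous, $w_{n,j}$ is usc. Moreover, $w_{n,j}(t)\ge|\tau(t)-\tau(s)|$ and $\lim_n\int w_{n,j}(s)\,d\lambda=1/j$. Thus $w=\inf_{n,j}w_{n,j}$ is usc, $w(t)\ge|\tau(t)-\tau(s)|$ and $w(s)=0$. Now apply Lemma~\ref{insertion} to $1\wedge(w/\gamma)$.
\end{proof}

\begin{lemma}\label{perturbation}
Let $\tau$ and $s$ be as in Lemma~\ref{goodpoints}. Given $b\in L_\infty(\mu)$ with $\|b\|_\infty\le1$ and $0<\gamma<1$, there is a kernel $\sigma$ such that
$$\|\sigma\|\le1,\qquad\sigma(s)=b\qquad\text{and}\qquad\|\sigma-\tau\|\le\|b-\tau(s)\|_\infty+2\gamma.$$
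\end{lemma}

\begin{proof}
Take $h$ satisfying \eqref{h} and put
$$\sigma(t)=(1-\gamma)\tau(t)+(1-h(t))\big(b-(1-\gamma)\tau(s)\big).$$
This is a kernel, and the last two conditions are clear. Writing
$$\sigma(t)=(1-h(t))\big(b+(1-\gamma)(\tau(t)-\tau(s))\big)+h(t)(1-\gamma)\tau(t),$$
we obtain
$$|\sigma(t)|\le1+(1-h(t))\,|\tau(t)-\tau(s)|-\gamma h(t).$$
The right-hand side is at most $1$, since $|\tau(t)-\tau(s)|\le\gamma h(t)$ wherever $h(t)<1$.
\end{proof}

We turn to necessity. If $K$ is not tame, there is a tree $\U$ with $\delta_\U<c_\U$ on a nonempty open set. This set is covered by the closed sets $\{\delta_\U\le p\}\cap\{c_\U\ge q\}$ with $0\le p<q\le1$ rational. By Baire's theorem, there are $p$, $q$ and a nonempty open set $W$ such that
\begin{equation}\label{gap}
\delta_\U\le p<q\le c_\U\quad\text{on } W.
\end{equation}
The next lemma says that usc maps treat independent copies of $\U(t)$ as if each had probability at least $q$.

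\begin{lemma}\label{repetition}
Let $\U$ be a tree with $c_\U\ge q$ on an open set $V$, where $0\le q\le1$. Let $F\colon\{0,1\}^m\to[0,1]$ be nondecreasing in each variable, and let $w\colon K\to L_\infty(\lambda^m)$ be a usc map such that, for each $t\in V$,
$$w(t)(\omega_1,\dots,\omega_m)\ge F\big(\one_{\U(t)}(\omega_1),\dots,\one_{\U(t)}(\omega_m)\big)\quad\text{almost everywhere.}$$
Then $\int w(t)\,d\lambda^m\ge\E F(\xi_1,\dots,\xi_m)$ for $t\in V$, where the $\xi_i$ are independent Bernoulli variables of parameter $q$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $a=\E F(0,\xi_2,\dots,\xi_m)$ and $b=\E F(1,\xi_2,\dots,\xi_m)$, so that $a\le b$. Let $\bar w\colon K\to L_\infty(\lambda)$ be the usc map obtained by integrating $w$ in $\omega_2,\dots,\omega_m$.

For a given $\alpha$, averaging $w$ over $\omega_1\in[\alpha]$ produces a usc map into $L_\infty(\lambda^{m-1})$ whose integral is $\bar w_\alpha$. It satisfies the hypothesis for $F(0,\cdot)$ on $V$, and for $F(1,\cdot)$ on $V\cap U_\alpha$. Hence $\bar w_\alpha\ge a$ on $V$ and $\bar w_\alpha\ge b$ on $V\cap U_\alpha$. Since this holds for all $\alpha$ and the sets $U_\alpha$ increase along the tree,
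$$\bar w(t)\ge a+(b-a)\one_{\U(t)}\qquad\text{for } t\in V.$$
If $a=b$ we are done. Otherwise, let $v(t)=1\wedge\frac{\bar w(t)-a}{b-a}$ for $t\in V$ and $v(t)=1$ for $t\notin V$. This map is usc on $K$ because $V$ is open, and $\one_{\U(t)}\le v(t)\le1$ for all $t$. Therefore $\int v(t)\,d\lambda\ge c_\U(t)\ge q$ on $V$. This gives $\int\bar w(t)\,d\lambda\ge a+(b-a)q=\E F(\xi_1,\dots,\xi_m)$.
\end{proof}

\begin{lemma}\label{badkernel}
Suppose that $\mu$ is atomless and that \eqref{gap} holds. There is a real kernel $\tau\colon K\to L_\infty(\mu)$ with $\|\tau\|\le1$ and the following properties.
\begin{enumerate}[\upshape (i)]
\item For $t\in W$, we have $|\tau(t)|<1$ almost everywhere and $\int|\tau(t)|\,d\mu\le\frac12$.
\item Let $V\subset W$ be open and $0<r<1$. If $w$ is usc and $w(t)\ge|\tau(t)|\one_{\{|\tau(t)|\ge r\}}$ for all $t\in V$, then $w(t)\ge1$ for all $t\in V$.
\end{enumerate}
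\end{lemma}

\begin{proof}
Let $\theta=(p+q)/2$. By the weak law of large numbers, for each $k\ge1$ there is $m_k$ with the following property. A sum of $m_k$ independent Bernoulli variables with a common parameter is at least $\theta m_k$ with probability at most $2^{-k-1}$ if the parameter is at most $p$, and with probability at least $1-2^{-k}$ if the parameter is $q$. Define
$$H_k=\big\{(t,\omega)\in K\times\Omega^\N:\ \#\{i\le m_k:\omega_i\in\U(t)\}\ge\theta m_k\big\}$$
and $\rho=\sup_k(1-2^{-k})\one_{H_k}$. Since $\bigcup_\alpha U_\alpha\times[\alpha]$ is a cozero subset of $K\times\Omega$, each $H_k$ is a cozero set. So $\rho$ is the pointwise limit of an increasing sequence of continuous functions $\rho_n\colon K\times\Omega^\N\to[0,1]$.

We construct a kernel whose absolute value is $\rho$. As $\mu$ is atomless, its probability space carries independent random variables $\omega_1,\omega_2,\dots$, $x_1,x_2,\dots$, where each $\omega_i$ has law $\lambda$ and each $x_n$ is uniform on $[-1,1]$. Write $\omega=(\omega_i)_i$. For real numbers $a,b$ with $|a|\le b$, let $\Phi(a,b,x)=b$ if $bx<a$, and $\Phi(a,b,x)=-b$ otherwise. Then $\E\Phi(a,b,x_n)=a$ and
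\begin{equation}\label{lip}
\E|\Phi(a,b,x_n)-\Phi(a',b',x_n)|\le|a-a'|+2|b-b'|.
\end{equation}
Indeed, for $0<b\le b'$ the left-hand side equals $b'-b+|a-a'b/b'|$, and the case $b=0$ is immediate. Define
$$\tau^0(t)=0,\qquad\tau^n(t)=\Phi\big(\tau^{n-1}(t),\rho_n(t,\omega),x_n\big).$$
We have $|\tau^n(t)|=\rho_n(t,\omega)$, and $(\tau^n(t))_n$ is a martingale for the $\sigma$-algebras $\mathcal G_n$ generated by $\omega,x_1,\dots,x_n$. Its limit $\tau(t)$ satisfies $|\tau(t)|=\rho(t,\omega)$. By \eqref{lip} and induction, each $\tau^n$ is continuous for the norm of $L_1(\mu)$. Being bounded by $1$, it is a kernel. If $\mathcal G_\infty$ is generated by all the $\mathcal G_n$ and $f\in L_1(\mu)$, then
$$\Big|\int(\tau(t)-\tau^n(t))f\,d\mu\Big|\le\|\E(f|\mathcal G_\infty)-\E(f|\mathcal G_n)\|_1\longrightarrow0$$
uniformly in $t$. Hence $\tau$ is a kernel.

For $t\in W$, the event $(t,\omega)\in H_k$ has probability at most $2^{-k-1}$. The union of these events has probability at most $\frac12$, and almost surely only finitely many of them occur. This proves (i).

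For (ii), take $k$ with $1-2^{-k}\ge r$. For $t\in V$ we have $1\wedge w(t)\ge(1-2^{-k})\one_{H_k}(t,\omega)$. Lemma~\ref{repetition}, applied to the conditional expectation of $1\wedge w$ given $\omega_1,\dots,\omega_{m_k}$, shows that $\int 1\wedge w(t)\,d\mu\ge(1-2^{-k})^2$ on $V$. Letting $k\to\infty$ we get $w(t)\ge1$.
\end{proof}

With $\tau$ as in this lemma, fix a continuous $\varphi\colon K\to[0,1]$ which takes the value $1$ and vanishes outside $W$. For every real kernel $w$,
\begin{equation}\label{envelope}
w\ge\varphi|\tau|\ \text{ on }K\quad\text{implies}\quad w\ge\varphi\ \text{ on }K.
\end{equation}
This follows by applying (ii) to $w/b$ on $V=\{\varphi>b\}$, for each $b>0$. Taking $w$ constant, we see in particular that $\|\varphi\tau\|=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $K$ is tame. Let $T$ have norm one and kernel $\tau$, and let $0<\eps<1$. The set $\{t:\|\tau(t)\|_\infty>1-\eps\}$ is open and nonempty, so it contains a point $s$ as in Lemma~\ref{goodpoints}. Let $A=\{|\tau(s)|>1-\eps\}$, and define $b=\tau(s)/|\tau(s)|$ on $A$ and $b=\tau(s)$ elsewhere. Lemma~\ref{perturbation} with $\gamma=\eps$ gives an operator $S$ with $\|S\|\le1$, $\|S-T\|\le3\eps$ and $S(\bar b\one_A)(s)=\mu(A)>0$. So $S$ attains its norm.

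Suppose now that $K$ is not tame, and assume first that $\mu$ is atomless. Take $\tau$ from Lemma~\ref{badkernel}, and let $T$ be the norm one operator with kernel $\varphi\tau$. Let $S$ be a norm attaining operator with kernel $\sigma$, and put $d=\|S-T\|$. There are $s\in K$ and a norm one $f$ with $|\int\sigma(s)f\,d\mu|=\|S\|$. Thus $|\sigma(s)|=\|S\|$ on a set $A$ of positive measure. After shrinking $A$ and, if necessary, changing the signs of both $\sigma$ and $\tau$, we may assume that $\re\sigma(s)\ge0$ on $A$. We claim that
\begin{equation}\label{claim}
\varphi(s)\le d.
\end{equation}
If not, there are $0<r<1$, $\kappa>0$ and an open neighborhood $V\subset W$ of $s$ on which $r\varphi-d\ge\kappa$. Consider the real kernels
$$g(t)=2\|S\|^2-2\re\big(\sigma(t)\overline{\sigma(s)}\big),\qquad
w(t)=\one_{A^c}+\one_A\Big(\frac{1+\tau(t)}2+\frac{g(t)}{\kappa^2}\Big).$$
We have $g(t)\ge|\sigma(t)-\sigma(s)|^2$, so $w\ge0$. Let $t\in V$. On $\{\tau(t)\ge r\}$ we have $w(t)\ge\tau(t)$. On $A\cap\{\tau(t)\le-r\}$ we have $\re\sigma(t)\le-\kappa$, whence $g(t)\ge\kappa^2$ and $w(t)\ge1$. Therefore Lemma~\ref{badkernel}(ii) applies, and $w(s)\ge1$. On the other hand, $g(s)=0$ on $A$, so $w(s)=(1+\tau(s))/2<1$ almost everywhere on $A$, by Lemma~\ref{badkernel}(i). This contradiction proves \eqref{claim}.

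It follows that $1-d\le\|S\|=\|\sigma(s)\|_\infty\le\varphi(s)+d\le2d$. Hence $T$ is at distance at least $1/3$ from every norm attaining operator.

In general, $L_1(\mu)=L_1(\mu_0)\oplus_1L_1(\mu_1)$ with $\mu_0$ nonzero and atomless. Define $T$ as above on the first summand and as zero on the second. If $\|S-T\|<1/3$, the restriction of $S$ to the second summand has norm smaller than $\|S\|$. So $S$ could only attain its norm on the first summand, and we have just excluded this.
\end{proof}

If $\mu$ is atomless and \eqref{gap} holds with $W=K$, we can take $\varphi=1$. Then \eqref{claim} shows that no norm attaining operator is closer to $T$ than the zero operator.

\section{Examples of tame and non-tame compact spaces}\label{examples}

By a \emph{$k$-fold boundary} ($k\ge2$) we mean a set $\overline{O_1}\cap\dots\cap\overline{O_k}$, where $O_1,\dots,O_k$ are pairwise disjoint cozero sets. Such a set is closed and nowhere dense. The next result gives two tests for tameness. The second one is an abstract form of the mechanism behind the counterexamples in \cite{Sch,JW82}.

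\begin{theorem}\label{tests}
Let $K$ be a compact Hausdorff space.
\begin{enumerate}[\upshape (i)]
\item If every countable union of $2$-fold boundaries is nowhere dense, then $K$ is tame.
\item If there are $2^n$-fold boundaries $Z_n$, $n\ge2$, whose union is dense in a nonempty open set $W$, then $K$ is not tame, and \eqref{gap} holds on $W$ for some tree.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given a tree $\U$, let $\delta_\alpha(t)$ be the average of $\one_{\U(t)}$ over $[\alpha]$. This is an increasing limit of finite positive combinations of characteristic functions of cozero sets. So for each $r\in\Q$ there is a continuous $f_{\alpha,r}\ge0$ with $\{\delta_\alpha>r\}=\{f_{\alpha,r}>0\}$. By hypothesis, there is a dense open set $K_0$ which misses $\overline{\{f>g\}}\cap\overline{\{g>f\}}$ for all $f,g$ in this countable family. For such $f$ and $g$,
\begin{equation}\label{meet}
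K_0\cap\overline{\{f>0\}}\cap\overline{\{g>0\}}\subset\overline{\{fg>0\}}.
\end{equation}
Indeed, on an open set where $fg=0$, the sets $\{f>0\}$ and $\{g>0\}$ coincide with $\{f>g\}$ and $\{g>f\}$.

Let $\delta_\alpha^*$ be the least upper semicontinuous function above $\delta_\alpha$. If $s\in K_0$ and $r_i<\delta^*_{\alpha i}(s)$ are rational, $i=0,1$, then \eqref{meet} shows that every neighborhood of $s$ contains a point where $\delta_{\alpha0}>r_0$ and $\delta_{\alpha1}>r_1$. Hence $\delta^*_\alpha\ge\frac12(\delta^*_{\alpha0}+\delta^*_{\alpha1})$ on $K_0$. The functions equal to $\delta^*_\alpha$ on $K_0$ and to $1$ elsewhere therefore form a majorant. It follows that $c_\U=\delta_\U$ at each point of $K_0$ where $\delta_\U$ is continuous. These points are dense, since $\delta_\U$ is lower semicontinuous.

(ii) Write $Z_n=\bigcap_{|\alpha|=n}\overline{O_\alpha}$, where the cozero sets $O_\alpha$ of each length are pairwise disjoint. Let $U_\alpha=\bigcup_{2\le n\le|\alpha|}O_{\alpha|n}$. This tree satisfies $\delta_\U\le\sum_{n\ge2}2^{-n}=\frac12$. For any majorant, $v_\alpha=1$ on $\overline{O_\alpha}$ and $v_\emptyset\ge2^{-n}\sum_{|\alpha|=n}v_\alpha$. So $v_\emptyset=1$ on every $Z_n$ and, by upper semicontinuity, on $W$.
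\end{proof}

Recall that a compact space is an \emph{$F$-space} if disjoint cozero sets have disjoint closures. Besides the extremally disconnected spaces, this class contains $\beta X\setminus X$ for every locally compact, $\sigma$-compact, noncompact space $X$ \cite[14.27]{GJ}.

\begin{corollary}\label{positive}
The space $K$ is tame in each of the following cases.
\begin{enumerate}[\upshape (i)]
\item $K$ is an $F$-space.
\item The isolated points of $K$ are dense.
\item Every meager subset of $K$ is nowhere dense.
\item Every nonempty $G_\delta$ subset of $K$ has nonempty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis of Theorem~\ref{tests}(i) is clear in the first three cases. In the last one, given countably many continuous functions, every nonempty open set contains a nonempty open set on which all of them are constant. This set misses the boundaries of their cozero sets.
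\end{proof}

\begin{corollary}\label{negative}
The space $K$ is not tame in each of the following cases.
\begin{enumerate}[\upshape (i)]
\item Some nonempty open subset of $K$ has a countable dense subset consisting of non-isolated $G_\delta$ points.
\item $K$ admits an open continuous map onto a compact metrizable space without isolated points. This includes the infinite compact groups, and the compact convex sets with more than one point in a locally convex space.
\item $K$ is an infinite product of compact spaces with at least two points each.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{tests}(ii). Suppose that $(O_j)_j$ is a disjoint sequence of cozero sets. The set of limits of sequences $(t_j)_j$ with $t_j\in O_j$ is contained in a $k$-fold boundary for every $k$, as we see by grouping the $O_j$ according to the residue of $j$ modulo $k$.

(i) Let $s$ be a non-isolated $G_\delta$ point, and let $f\ge0$ be continuous and vanish only at $s$. There are disjoint open intervals $I_j$ tending to $0$ which meet $f(K)$. The sets $O_j=f^{-1}(I_j)$ converge to $s$ by compactness. So $s$ lies in a $k$-fold boundary for every $k$, and it remains to enumerate the dense set.

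(ii) Taking preimages under an open continuous map commutes with closures. We can thus pull back the boundaries found in (i). An infinite compact group has an infinite metrizable quotient, by the Peter-Weyl theorem. A nonconstant real continuous affine function maps a compact convex set openly onto an interval, as one sees by moving along segments towards a maximum and a minimum.

(iii) Given a sequence of distinct coordinates $(i_j)_j$, choose real functions $f_j\in C(K)$, depending only on the coordinate $i_j$, which take both values $1$ and $-1$. Put $O_j=\{f_1<0,\dots,f_{j-1}<0,\,f_j>0\}$. By changing one coordinate at a time, we see that $\bigcap_j\{f_j<0\}$ lies in a $k$-fold boundary for every $k$. Choose the sets $Z_n$ in this way from pairwise disjoint sequences of coordinates. Their union meets every nonempty basic open set.
\end{proof}

In cases (ii) and (iii) the proof gives $W=K$. For instance, there is a norm one operator from $L_1[0,1]$ into $C[0,1]$ at distance exactly $1$ from the norm attaining operators. For two important classes of spaces, the tests give a complete answer.

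\begin{corollary}\label{classes}
\begin{enumerate}[\upshape (i)]
\item A separable first countable compact space, in particular a metrizable one, is tame if and only if its isolated points are dense.
\item A linearly ordered compact space is tame if and only if each of its nonempty separable open subsets contains an isolated point.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Corollaries~\ref{positive}(ii) and \ref{negative}(i). The latter also gives necessity in (ii), since separable intervals are first countable. For sufficiency, note that a cozero set is $\sigma$-compact, so it has countably many convex components. Its boundary lies in the closure of the set of their endpoints. Thus a countable union of $2$-fold boundaries lies in the closure of a countable set. An open set in which this union is dense is separable and has no isolated points, so it is empty.
\end{proof}

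The lexicographic power $[0,1]^\N$ is therefore tame, although it is connected and first countable. The same is true of a compact connected Suslin line without separable intervals, which is perfectly normal. Under Martin's axiom and the negation of the continuum hypothesis, perfectly normal compact spaces are separable \cite{Ju}. So ZFC does not decide whether Corollary~\ref{classes}(i) extends to all perfectly normal compact spaces.

It is tempting to expect that one of the two tests characterizes tameness. We close the section by showing that neither does.

\begin{proposition}\label{two}
There are compact spaces $K_1$ and $K_2$ such that $K_1$ is not tame, $K_2$ is tame, and in both of them all $3$-fold boundaries are empty while some countable union of $2$-fold boundaries is dense.
\end{proposition}

\begin{proof}
Both spaces have the form $\beta X$, with $X$ countable and regular, hence paracompact and zero-dimensional. Each open set $O\subset X$ is the trace of a cozero set $\widetilde O\subset\beta X$, and disjoint open sets have disjoint extensions. By normality, taking closures in $\beta X$ commutes with finite intersections of closed subsets of $X$. Thus the statements about boundaries can be checked on open subsets of $X$.

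\smallskip
\emph{The space $K_1$.} By \cite{vD93}, there is a countable regular space $D$ without isolated points in which no point is an accumulation point of two disjoint sets. Fix $o\in D$ and let $E=D\setminus\{o\}$. The punctured neighborhoods of $o$ form an ultrafilter $\mathfrak u$ on $E$. We glue copies of $D$ along a tree, in the manner of \cite{AF}. Let $X$ be the set of finite sequences in $E$. For $x\in X$, define $\iota_x\colon D\to X$ by $\iota_x(o)=x$ and $\iota_x(e)=xe$ for $e\in E$. Give $X$ the finest topology making all the $\iota_x$ continuous.

Points of $X$ are closed. To see that $X$ is regular, let $y$ belong to an open set $O$. If $y$ is the empty sequence, start with $\{y\}$. If $y=xe$, start with a set $\iota_x(C)\subset O$, where $C\subset E$ is a clopen neighborhood of $e$ in $D$. Recursively, for each point $z$ obtained, add one set $\iota_z(C_z)\subset O$, where $C_z$ is a clopen neighborhood of $o$. The resulting set has a clopen preimage under every $\iota_z$, so it is a clopen neighborhood of $y$ inside $O$.

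Call $B\subset X$ \emph{inductive} if $\{e:xe\in B\}\in\mathfrak u$ implies $x\in B$. For $O$ open, let $O^+$ be the least inductive set containing $O$. Closed sets are inductive, so $O^+\subset\overline O$. Also, every $x\in O^+$ satisfies $\{e:xe\in O^+\}\in\mathfrak u$, because the points of $O^+$ with this property form an inductive set containing $O$. Hence $X\setminus O^+$ is inductive. Consequently, $O^+\cap P^+=\emptyset$ whenever $O$ and $P$ are disjoint open sets. Let
$$O'=\{xe:\ e\in E\text{ is an accumulation point of }\{e'\in E:xe'\in O^+\}\}.$$
By the choice of $D$, we also have $O'\cap P'=\emptyset$. The set $O^+\cup O'$ has a closed preimage under each $\iota_x$, so it contains $\overline O$. Therefore no point lies in the closures of three disjoint open sets.

The set $O_y$ of proper extensions of $y$ is open, and $y\in\overline{O_y}$. So each point $xe$ lies in the closures of the disjoint open sets $O_{xe}$ and $\bigcup_{e'\ne e}O_{xe'}$. These points are dense.

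To show that $K_1=\beta X$ is not tame, choose for the nonempty sequences $y$ clopen sets $A_y\subset\Omega$ with $\lambda(A_y)=2^{-|y|-1}$, depending on pairwise disjoint finite sets of coordinates. Let $U_\alpha=\bigcup\{\widetilde{O_y}:[\alpha]\subset A_y\}$. The sets $\widetilde{O_y}$ with $y$ of a given length are disjoint, so $\delta_\U\le\frac12$. By upper semicontinuity, $v_\U(y)\ge\one_{A_y}$. Fix $x\in X$, and let $a$ be the largest constant such that $v_\U(xe)\ge a$ for all $e\in E$. Then
$$v_\U(xe)\ge a+(1-a)\one_{A_{xe}}\qquad(e\in E).$$
As $e$ leaves the finite subsets of $E$, the functions $\one_{A_{xe}}$ converge weak-star to the constant $2^{-|x|-2}$. Every point of $E$ is an accumulation point of $E$, so upper semicontinuity gives $a\ge a+(1-a)2^{-|x|-2}$. Thus $a=1$. Hence $c_\U=1$ on a dense set, and therefore on all of $K_1$.

\smallskip
\emph{The space $K_2$.} Let $H=(0,1]$. By \cite{vD81}, $H$ has a remote point, that is, a point of $\beta H\setminus H$ which is not in the closure of any nowhere dense subset of $H$. Let $\mathcal N$ consist of the subsets of $(0,1)$ which are traces on $H$ of open neighborhoods of this point. This is a filter base containing every $(0,r)$ with $0<r\le1$. Each member contains the closure in $H$ of another member, and each nowhere dense set is missed by some member. Moreover, every open set $O\subset H$ contains a member or is disjoint from one. Indeed, by normality, the remote point cannot be in the closures of both $\overline O$ and $H\setminus O$.

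Let $X$ be the set $\Q$, where the basic neighborhoods of $x$ are the sets
$$\big(\{x\}\cup(x+N)\cup(x-N)\big)\cap\Q,\qquad N\in\mathcal N.$$
This topology is regular and finer than the usual one. Each nonempty open set contains all the rational points of some interval. So a nowhere dense subset of $X$ is nowhere dense in $\R$, and is therefore closed and discrete in $X$.

Write $\mathcal N_x^\pm$ for the two filter bases $\{(x\pm N)\cap\Q:N\in\mathcal N\}$. Every open set $O\subset X$ contains a member of $\mathcal N^+_x$ or is disjoint from one, and the same holds for $\mathcal N^-_x$. To see this, apply the corresponding property of $\mathcal N$ to the union of the real open intervals whose rational points lie in $O$. It follows that no point lies in the closures of three disjoint open sets. On the other hand, each $x$ lies in the closures of $\{y:y<x\}$ and $\{y:y>x\}$. It also follows that every bounded lower semicontinuous function on $X$ converges along each $\mathcal N_x^\pm$.

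Let $\U$ be a tree on $K_2=\beta X$. By the last remark, applied to the averages of $\one_{\U(y)}$, the weak-star limit $u^\pm(x)$ of $\one_{\U(y)}$ along $\mathcal N^\pm_x$ exists, and $u^\pm(x)\ge\one_{\U(x)}$. Since the members of $\mathcal N_x^\pm$ are open, $u^\pm(y)$ also converges weak-star to $u^\pm(x)$ along $\mathcal N_x^\pm$. Put
$$u=u^+\vee u^-,\qquad h^\pm=u-u^\pm,\qquad j(x)=\max_\pm\|h^\pm(x)\|_1.$$
Let $\eta>0$. Since $\delta_\U$ is bounded and lower semicontinuous, each nonempty open subset of $X$ contains a nonempty clopen set $Y$ on which $\delta_\U$ oscillates by at most $\eta$. For $x\in Y$ we have $\|u^\pm(x)-\one_{\U(x)}\|_1\le\eta$, and so
$$j(x)\le\eta\qquad\text{and}\qquad\int u(x)\,d\lambda\le\delta_\U(x)+2\eta.$$
In particular $\{j>\eta\}$ is nowhere dense, hence closed and discrete, for every $\eta>0$. Therefore $j(y)\to0$ and $u(y)\to u^\pm(x)$ weak-star along $\mathcal N_x^\pm$.

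Fix $\eta$ and $Y$ as above. We remove the discontinuities of $u$ on $Y$. For $k\ge0$, the set $B_k=\{x\in Y:2^{-k-1}\eta<j(x)\le2^{-k}\eta\}$ is closed and discrete. So there is a discrete family $(C_x)_{x\in B_k}$ of clopen sets with $x\in C_x\subset Y$. Define $g_k(y)=h^\pm(x)$ if $x\in B_k$, $y\in C_x$ and $\pm(y-x)>0$, and $g_k(y)=0$ otherwise. Then $g_k\ge0$, $\|g_k(y)\|_1\le2^{-k}\eta$, and $g_k$ is locally constant outside $B_k$. At a point $x\in B_k$ it vanishes, and its limit along $\mathcal N_x^\pm$ is $h^\pm(x)$.

Let $w=u+\sum_kg_k\colon Y\to L_1(\lambda)$. The series converges uniformly, and $u^\pm(x)+h^\pm(x)=u(x)$, so all the averages $w_\alpha$ are continuous on $Y$. Put $v_\alpha=\min\{1,w_\alpha\}$ on $Y$ and $v_\alpha=1$ on $X\setminus Y$. The continuous extensions of these functions to $\beta X$ form a majorant of $\U$. Hence $c_\U\le\delta_\U+4\eta$ on $Y$. We have shown that the open set $\{c_\U-\delta_\U<5\eta\}$ is dense in $K_2$ for every $\eta>0$. By Baire's theorem, $K_2$ is tame.
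\end{proof}

\section{Norm attainment and the Riesz-Kantorovich formula}

In this section the scalars are real. We order $\mathcal L(L_1(\mu);C(K))$ by the cone of positive operators, which corresponds to the pointwise order of kernels. Every operator is then dominated by a positive one. The \emph{modulus} of $T$ is the least upper bound $M$ of $T$ and $-T$, if it exists. It satisfies the \emph{Riesz-Kantorovich formula} if
\begin{equation}\label{RKformula}
Mf=\sup\{Tg:\ |g|\le f\}\qquad\text{for all } f\ge0,
\end{equation}
the supremum being taken in the lattice $C(K)$. Elliott \cite{Ell} showed that a modulus need not satisfy this formula. Our lemmas identify the spaces $K$ for which this can happen.

\begin{theorem}\label{RK}
Suppose that $L_1(\mu)$ is separable and that $\mu$ is not purely atomic. The norm attaining operators are dense in $\mathcal L(L_1(\mu);C(K))$ if and only if every operator in this space which has a modulus satisfies \eqref{RKformula}.
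\end{theorem}

\begin{proof}
By Theorem~\ref{main}, we have to show that the second condition is equivalent to tameness.

Let $K$ be tame, and let $T$ have kernel $\tau$, norm at most one and modulus $M$. Fix $f\ge0$. Clearly $Mf\ge Tg$ whenever $|g|\le f$. Take $s$ as in Lemma~\ref{goodpoints} and $h$ satisfying \eqref{h} with $\gamma=2$. The kernel $t\mapsto|\tau(s)|+2h(t)$ dominates $\pm\tau$, so it dominates the kernel of $M$. Evaluating at $s$, we get
$$Mf(s)\le\int|\tau(s)|f\,d\mu=Tg(s),\qquad\text{where } g=f\operatorname{sign}\tau(s).$$
Thus every continuous upper bound of $\{Tg:|g|\le f\}$ is at least $Mf$ on a dense set, and hence everywhere.

Now let $K$ be non-tame and assume that $\mu$ is atomless. Let $T$ be the operator with kernel $\varphi\tau$ used in the proof of Theorem~\ref{main}. By \eqref{envelope}, it has the modulus $Mf=\varphi\int f\,d\mu$. However, Lemma~\ref{badkernel}(i) gives $Tg\le\varphi/2$ whenever $|g|\le1$. So \eqref{RKformula} fails for $f=1$. If $\mu$ has atoms, we extend both $T$ and $M$ by zero on the atomic part.
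\end{proof}

\section{On the quantitative version of the Bishop-Phelps theorem}

Following \cite{AAGM}, a pair of Banach spaces $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} ($BPBp$) if for each $0<\eps<1$ there is $\eta(\eps)>0$ with the following property. Whenever $T\in\mathcal L(X;Y)$ and $f\in X$ have norm one and $\|Tf\|>1-\eta(\eps)$, there are $S\in\mathcal L(X;Y)$ and $g\in X$ such that
$$\|S\|=\|g\|=\|Sg\|=1,\qquad\|S-T\|<\eps\qquad\text{and}\qquad\|g-f\|<\eps.$$
For general pairs this is strictly stronger than the density of the norm attaining operators \cite{AAGM}. In our setting the two properties coincide. This answers the question from \cite{CKLM} mentioned in the introduction, for the measures considered here.

\begin{theorem}\label{BPB}
Suppose that $L_1(\mu)$ is separable and that $\mu$ is not purely atomic. The pair $(L_1(\mu),C(K))$, real or complex, has the $BPBp$ if and only if $K$ is tame. In that case one can take $\eta(\eps)=\eps^3/16$.
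\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{main}. Let $K$ be tame and $\eta=\eps^3/16$. Take $T$ and $f$ of norm one with $\|Tf\|>1-\eta$, and let $\tau$ be the kernel of $T$. There is a point $s$ as in Lemma~\ref{goodpoints} with $|Tf(s)|>1-\eta$. Choose a scalar $\theta$ and a measurable function $\zeta$, both of modulus one, such that $\theta\,Tf(s)=|Tf(s)|$ and $\theta f\zeta=|f|$. Then
$$\int|\tau(s)-\zeta|^2|f|\,d\mu\le2-2\re\int\tau(s)\bar\zeta\,|f|\,d\mu=2-2|Tf(s)|<2\eta.$$
So the set $A=\{|\tau(s)-\zeta|\le\eps/2\}$ satisfies $\int_{A^c}|f|\,d\mu<8\eta/\eps^2=\eps/2$. The function $g=f\one_A/\|f\one_A\|_1$ has norm one, and $\|g-f\|_1=2\int_{A^c}|f|\,d\mu<\eps$.

Let $b=\zeta$ on $A$ and $b=\tau(s)$ elsewhere. Lemma~\ref{perturbation} with $\gamma=\eps/8$ provides an operator $S$ with $\|S\|\le1$ and $\|S-T\|\le3\eps/4$, whose kernel takes the value $b$ at $s$. Finally, $\theta\,Sg(s)=\int|g|\,d\mu=1$, so $\|S\|=\|Sg\|=1$.
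\end{proof}

\subsection*{Final remark.}
The separability of $L_1(\mu)$ was used only in Lemma~\ref{goodpoints}. Thus tameness is necessary for density whenever $\mu$ is not purely atomic. We do not know whether it is sufficient when $L_1(\mu)$ is nonseparable. For the spaces in Corollary~\ref{classes}(i) this makes no difference. Indeed, by \cite{Lind}, density holds for every domain when the isolated points of $K$ are dense, and for every range when $\mu$ is purely atomic. This gives the following.

\begin{proposition}
Let $\mu$ be any probability measure, and let $K$ be a metrizable or, more generally, a separable first countable compact space. The norm attaining operators are dense in $\mathcal L(L_1(\mu);C(K))$ if and only if $\mu$ is purely atomic or the isolated points of $K$ are dense.
\end{proposition}

\end{document}
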